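\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde{Q}^{\eps}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Expansion of the entropic Brenier map]{A Short Proof of the First Order Expansion of the Entropic Brenier Map}
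\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ and $\nu$ be probability densities on $\R^d$, and regularize the quadratic cost transport problem between them by $\eps$ times relative entropy. For smooth, strongly log-concave marginals, Mulcahy and Pal proved that the entropic Brenier map has the expansion $\nabla\varphi+\frac{\eps}{2}\nabla\log\mu+o(\eps)$ in $L^2(\mu)$, where $\nabla\varphi$ is the Brenier map. We derive this from two applications of It\^o's formula. The first, combined with the minimality of the Schr\"odinger bridge, determines the drift of the bridge. The second reads off the entropic Brenier map from that drift near time zero. The proof uses no expansion of the entropic cost, no estimate on the entropic potentials and no transport inequality, and it does not need log-concavity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

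Let $\mu=e^{-f}$ and $\nu=e^{-h}$ be probability densities on $\R^d$ with finite second moments. We identify densities with the measures they define, and write $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$. The coupling of least quadratic cost is supported on the graph of the \textbf{Brenier map} $\nabla\varphi$, where $\varphi$ is convex \cite{Bre91}. With $H(\cdot|\cdot)$ denoting relative entropy, the static \textbf{Schr\"odinger bridge} at temperature $\eps>0$ and the \textbf{entropic Brenier map} are
\begin{equation}\label{eq:static}
\pi^\eps:=\argmin_{\pi\in\Pi(\mu,\nu)}\left(\int\frac12\norm{x-y}^2d\pi+\eps H(\pi|\mu\otimes\nu)\right),
\qquad \cB_\eps(x):=\E_{\pi^\eps}[Y|X=x].
\end{equation}
The density of $\pi^\eps$ factors as $a^\eps(x)b^\eps(y)r_\eps(x,y)$, where $r_\eps(x,\cdot)$ is the $N(x,\eps\Id)$ density \cite[Theorem 2.8]{Leo14}. The function $f_\eps:=\eps\log a^\eps$ is the \textbf{entropic potential}. Taking the logarithmic gradient of the marginal constraint $a^\eps(x)\int b^\eps(y)r_\eps(x,y)dy=e^{-f(x)}$ gives
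\begin{equation}\label{eq:potential}
\nabla f_\eps(x)=x-\cB_\eps(x)-\eps\nabla f(x).
\end{equation}

Mulcahy and Pal \cite[Main Theorem 1]{MP26} found the term of order $\eps$ in $\cB_\eps-\nabla\varphi$. This note gives a shorter proof of their result, valid in the following setting.

\begin{assumption}\label{ass}
The densities $\mu=e^{-f}$ and $\nu=e^{-h}$ have finite second moments, and
\begin{itemize}
\item[(A1)] $f\in C^2(\R^d)$ has bounded Hessian;
\item[(A2)] $\varphi\in C^4(\R^d)$ has bounded derivatives of orders three and four, and $m\Id\le\nabla^2\varphi\le M\Id$ for some constants $m,M>0$.
\end{itemize}
\end{assumption}

\begin{maintheorem}[Theorem \ref{thm:main}]
If Assumption \ref{ass} is satisfied, then in $L^2(\mu)$
\begin{equation}\label{eq:main}
\lim_{\eps\downarrow0}\frac{\cB_\eps(x)-\nabla\varphi(x)}{\eps}=-\frac12\nabla f(x),
\qquad
\lim_{\eps\downarrow0}\frac{\nabla f_\eps(x)-(x-\nabla\varphi(x))}{\eps}=-\frac12\nabla f(x).
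\end{equation}
\end{maintheorem}

The hypotheses of \cite{MP26} consist of (A2) and the requirement that $f$ and $h$ be $C^3$ with Hessians between two positive multiples of $\Id$. (The Hessian bounds in (A2) are then automatic, by Caffarelli's contraction theorem.) They therefore imply Assumption \ref{ass}. The latter also allows $\mu$ to be a finite mixture of Gaussians with a common covariance, or a Student density with finite variance.

The argument in \cite{MP26} compares the Schr\"odinger bridge with a diffusion called the noisy McCann interpolation. It has three parts.
\begin{enumerate}
\item The two processes are shown to be close in relative entropy. This rests on the second order expansion of the entropic cost \cite{CT21}, as extended to noncompact supports in \cite{MP25}.
\item The conditional mean of the diffusion is computed from a matrix divergence identity, an integral identity for inverse Hessians, and the generator of the Mirror Langevin diffusion.
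\item The answer is transferred to $\pi^\eps$ by Talagrand's inequality. This needs the Hessian bounds of \cite{CP23} on the entropic potentials, which rely on log-concavity.
\end{enumerate}
We keep the comparison process. Part (1) is replaced by a direct calculation, and parts (2) and (3) are not needed. The relative entropy estimate of part (1) is recovered along the way, with the arguments in either order. The approximation of the bridge by Mirror Langevin diffusions, proved in \cite{MP26} under further hypotheses, is a separate result that we neither use nor reprove.

\subsection{Related Works}

The closest antecedent of our method, besides \cite{MP26}, is the work of Agarwal, Harchaoui, Mulcahy and Pal \cite{AHMP26} on the case $\mu=\nu$. They write the Girsanov density of the Langevin diffusion in terms of a potential and observe that the endpoint terms cancel in the symmetrized relative entropy. Proposition \ref{prop:entropy} is a time dependent version of that idea. The change of variables in the proof of Theorem \ref{thm:main} is, for $\tau=1$, the one that \cite{MP26} applies to the noisy McCann interpolation. What is new is to apply it to the bridge itself and to let $\tau\downarrow0$. Expressing entropy as the energy of a drift goes back to F\"ollmer \cite{Fol85}; see \cite{Leh13} for the link between that drift and barycenters.

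\textbf{Small temperature asymptotics.} The convergence $\cB_\eps\to\nabla\varphi$ is proved in \cite{PNW21,CCGT23}. The McCann interpolation serves as a competitor in the cost expansions of \cite{CT21,CRLVP20}. Expansions of the potentials appear in \cite{Mor24}, partly under a WKB ansatz, and in \cite{YKS26} for marginals on the torus that approach each other as $\eps\downarrow0$. None of these results is used below.

\subsection{AI Disclosure}
This note and its proofs were produced by the AI model Claude.

\section{A sketch of the proof}\label{sec:sketch}

Let $\rho_t$ be the McCann interpolation from $\mu$ to $\nu$, and let $v_t=\nabla\psi_t$ be its velocity field.

\textbf{Idea 1: Minimality determines the drift.} The noisy McCann interpolation has the gradient drift $v_t+\frac\eps2\nabla\log\rho_t$. By It\^o's formula, its log density with respect to Wiener measure is a function of $X_0$, plus a function of $X_1$, plus a term of order $\eps$. The first two terms have the same mean under every process from $\mu$ to $\nu$. Hence this diffusion nearly minimizes entropy, and the bridge has nearly the same drift, in an $L^2$ sense averaged over time.

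\textbf{Idea 2: Look near time zero.} The Schr\"odinger bridge is a mixture of Brownian bridges, so $\E[X_t|X_0]$ moves along a straight line with velocity $\cB_\eps(X_0)-X_0$. We may measure this velocity on an interval $[0,\tau]$ as short as we like. On such an interval the drift is close to its initial value $\nabla\varphi(X_0)-X_0-\frac\eps2\nabla f(X_0)$. This gives \eqref{eq:main}, and explains why $\nu$ is absent from the limit.

\section{Preliminaries}\label{sec:prelim}

From now on Assumption \ref{ass} is in force and $\eps\in(0,1]$. The letter $C$ denotes finite constants that depend only on $\mu$ and $\nu$.

\subsection{The McCann Interpolation}
For $t\in[0,1]$ put
\[
v_0(x):=\nabla\varphi(x)-x,\qquad T_t(x):=x+tv_0(x).
\]
Since $\nabla T_t\ge\min(1,m)\Id$, the map $T_t$ is the gradient of a uniformly convex function and thus a diffeomorphism of $\R^d$. Define
\[
\rho_t:=(T_t)_\#\mu,\qquad v_t:=v_0\circ T_t^{-1},\qquad
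\psi_t:=\Big(\varphi-\frac12\norm{\cdot}^2+\frac t2\norm{v_0}^2\Big)\circ T_t^{-1},\qquad
s_t:=\nabla\log\rho_t.
\]
In particular $\rho_0=\mu$, $\rho_1=\nu$ and $s_0=-\nabla f$. The next lemma is a consequence of the chain rule, checked in the Appendix.

\begin{lemma}\label{lem:mccann}
The functions $\psi_t(x)$, $v_t(x)$ and $\log\rho_t(x)$ are $C^2$ on $[0,1]\times\R^d$. They satisfy $v_t=\nabla\psi_t$ and
\begin{equation}\label{eq:pde}
\partial_t\psi_t+\tfrac12\norm{v_t}^2=0,\qquad
\partial_tv_t+(\nabla v_t)v_t=0,\qquad
\partial_t\log\rho_t+\nabla\cdot v_t+\langle v_t,s_t\rangle=0.
\end{equation}
Moreover, at every $(t,x)$,
\begin{equation}\label{eq:growth}
\begin{gathered}
\norm{\nabla v_t}+\norm{\nabla^2v_t}\le C,\qquad
\norm{v_t}+\norm{s_t}+\norm{\nabla s_t}\le C(1+\norm{x}),\\
|\psi_t|+|\log\rho_t|\le C(1+\norm{x}^2).
\end{gathered}
\end{equation}
\end{lemma}

\subsection{Schr\"odinger Bridges}
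Let $(X_t,t\in[0,1])$ be the coordinate process on $C([0,1];\R^d)$. Let $R^\eps$ be the law of Brownian motion with covariance $\eps\Id$ per unit time and $X_0\sim\mu$, and let $R^\eps_{xy}$ be its bridge from $x$ to $y$. The \textbf{dynamic Schr\"odinger bridge} is $P^\eps:=\int R^\eps_{xy}\,\pi^\eps(dxdy)$. Under $P^\eps$, the law of $X_t$ given $(X_0,X_1)$ is $N\big((1-t)X_0+tX_1,\eps t(1-t)\Id\big)$. Hence
\begin{equation}\label{eq:bridge}
\E_{P^\eps}\norm{X_t}^2\le C,\qquad
\E_{P^\eps}\big[X_t-T_t(X_0)\,\big|\,X_0\big]=t\,(\cB_\eps-\nabla\varphi)(X_0).
\end{equation}

Call a path law \textbf{admissible} if $X_0\sim\mu$ and $X_1\sim\nu$ under it. If $Q$ is admissible, with endpoint law $\pi$ and bridges $Q_{xy}$, then the chain rule for entropy gives
\[
H(Q|R^\eps)=\frac1{2\eps}\int\norm{x-y}^2d\pi+H(\pi|\mu\otimes\nu)+\int H(Q_{xy}|R^\eps_{xy})\,d\pi+\frac d2\log(2\pi\eps)-\int h\,d\nu .
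\]
The last integral is finite by \eqref{eq:growth}. Thus $P^\eps$ minimizes $H(\cdot|R^\eps)$ over the convex set of admissible laws. We use minimality in the following form.

\begin{fact}[{\cite[Theorem 2.2]{Csi75}}]\label{fact:csiszar}
Let $R$ be a probability measure. If $P$ minimizes $H(\cdot|R)$ over a convex set of probability measures and $H(P|R)<\infty$, then $H(Q|P)+H(P|R)\le H(Q|R)$ for every $Q$ in that set.
\end{fact}

\subsection{Diffusions and Girsanov's Theorem}
Let $\alpha:[0,1]\times\R^d\to\R^d$ be $C^1$, with at most linear growth in $x$ uniformly in $t$. Then the SDE
\begin{equation}\label{eq:sde}
dX_t=\alpha_t(X_t)dt+\sqrt\eps\,dW_t,\qquad X_0\sim\mu,
\end{equation}
has a unique solution. We need two standard facts about its law $Q$.

\begin{fact}[Density and marginals]\label{fact:sde}
The law $Q$ is equivalent to $R^\eps$, and \cite[Theorem 3.5.1, Corollary 3.5.16]{KS91}
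\[
\log\frac{dQ}{dR^\eps}=\frac1\eps\int_0^1\langle\alpha_t(X_t),dX_t\rangle-\frac1{2\eps}\int_0^1\norm{\alpha_t(X_t)}^2dt.
\]
If a weakly continuous curve of probability measures $(\mu_t)$ with bounded second moments solves the Fokker--Planck equation $\partial_t\mu_t+\nabla\cdot(\alpha_t\mu_t)=\frac\eps2\Delta\mu_t$ with $\mu_0=\mu$, then $X_t\sim\mu_t$ under $Q$ for all $t$ (by \cite[Theorem 2.5]{Tre16} and uniqueness for \eqref{eq:sde}).
\end{fact}

\begin{fact}[{Girsanov's theorem, \cite[Theorems 2.1 and 2.3]{Leo12}}]\label{fact:girsanov}
If $H(P|Q)<\infty$, then there are an adapted process $u$ and a $P$-Brownian motion $W$ in the filtration of $X$ such that, under $P$,
\[
dX_t=\big(\alpha_t(X_t)+\eps u_t\big)dt+\sqrt\eps\,dW_t,\qquad
\frac\eps2\,\E_P\int_0^1\norm{u_t}^2dt\le H(P|Q).
\]
\end{fact}

\section{Expansion of the Entropic Brenier Map}\label{sec:main}

Following \cite{MP26}, the \textbf{$\eps$-noisy McCann interpolation} $\tQ$ is the law of \eqref{eq:sde} with drift $\alpha_t=v_t+\frac\eps2s_t$. The last equation in \eqref{eq:pde} says that $\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0$. Since $\nabla\cdot(s_t\rho_t)=\Delta\rho_t$, Fact \ref{fact:sde} shows that $X_t\sim\rho_t$ under $\tQ$. In particular, $\tQ$ is admissible.

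\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, both limits in \eqref{eq:main} hold in $L^2(\mu)$. In addition,
\begin{equation}\label{eq:entropy-limit}
H(P^\eps|\tQ)+H(\tQ|P^\eps)=o(\eps)\quad\text{as }\eps\downarrow0.
\end{equation}
\end{theorem}

The error terms in the proof are controlled by a single number $\kappa_\eps$. Set
\[
V_t:=\frac14\nabla\cdot s_t+\frac18\norm{s_t}^2,\qquad
\kappa_\eps:=\int_0^1\Big(\E_{P^\eps}V_t(X_t)-\int V_t\,d\rho_t\Big)dt.
\]
Up to a constant factor, $V_t=\Delta\sqrt{\rho_t}/(2\sqrt{\rho_t})$ is Bohm's quantum potential. By Lemma \ref{lem:mccann} it is continuous and $|V_t(x)|\le C(1+\norm{x}^2)$. Hence $|\kappa_\eps|\le C$ by \eqref{eq:bridge}.

\begin{proposition}\label{prop:entropy}
For every $\eps\in(0,1]$ we have $H(P^\eps|\tQ)+H(\tQ|P^\eps)\le\eps\kappa_\eps$.
\end{proposition}

We first deduce the theorem, and then prove the proposition in Section \ref{subsec:entropy}.

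\begin{proof}[Proof of Theorem \ref{thm:main}]
All expectations in this proof are under $P^\eps$.

\textbf{Step 1: Compare the bridge with the straight line from $X_0$.}
By Proposition \ref{prop:entropy} and Fact \ref{fact:girsanov},
\[
dX_t=v_t(X_t)dt+\eps\Big(\frac12s_t(X_t)+u_t\Big)dt+\sqrt\eps\,dW_t,\qquad
\E\int_0^1\norm{u_t}^2dt\le2\kappa_\eps.
\]
Fix $\tau\in(0,1]$ and let $\Phi_t(x):=x+(\tau-t)v_t(x)$ for $t\in[0,\tau]$. Then $\Phi_0=T_\tau$, $\Phi_\tau$ is the identity, and $\partial_t\Phi_t+(\nabla\Phi_t)v_t=0$ by the second equation in \eqref{eq:pde}. It\^o's formula for $\Phi_t(X_t)$ therefore reads
\begin{equation}\label{eq:key}
X_\tau-T_\tau(X_0)=\eps\int_0^\tau\Big(\frac12s_t(X_t)+e_t\Big)dt+\sqrt\eps\int_0^\tau\nabla\Phi_t(X_t)\,dW_t,
\end{equation}
where
\[
e_t:=\nabla\Phi_t(X_t)u_t+\frac{\tau-t}{2}\big((\nabla v_t)s_t+\Delta v_t\big)(X_t).
\]
By \eqref{eq:growth}, $\norm{\nabla\Phi_t}\le C$ and $\norm{e_t}\le C\norm{u_t}+C\tau(1+\norm{X_t})$. Thus
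\begin{equation}\label{eq:error}
\E\int_0^\tau\norm{e_t}^2dt\le C(\kappa_\eps+\tau^3).
\end{equation}

\textbf{Step 2: Take second moments.}
Since $\kappa_\eps\le C$, the first term on the right of \eqref{eq:key} has second moment at most $C\eps^2$. By It\^o's isometry the second has second moment at most $C\eps$. As $\tau$ was arbitrary, $\E\norm{X_t-T_t(X_0)}^2\le C\eps$ for all $t\in[0,1]$.

The law of $(X_0,X_t)$ therefore converges to $(\Id,T_t)_\#\mu$ in the quadratic Wasserstein distance $\Was$. Equivalently \cite[Theorem 6.9]{Vil09}, for every continuous $F$ of at most quadratic growth,
\begin{equation}\label{eq:w2}
\lim_{\eps\downarrow0}\E F(X_0,X_t)=\int F(x,T_t(x))\,\mu(dx).
\end{equation}
Take $F(x,y)=V_t(y)$ and integrate in $t$. Bounded convergence gives $\kappa_\eps\to0$, which proves \eqref{eq:entropy-limit}.

\textbf{Step 3: Take conditional means.}
Condition \eqref{eq:key} on $X_0$. The stochastic integral has a bounded integrand, so it drops out. The left side is given by \eqref{eq:bridge}. Dividing by $\eps\tau$ and subtracting $\frac12s_0(X_0)=-\frac12\nabla f(X_0)$, we get
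\[
\Big(\frac{\cB_\eps-\nabla\varphi}{\eps}+\frac12\nabla f\Big)(X_0)
=\E\left[\frac1\tau\int_0^\tau\Big(\frac{s_t(X_t)-s_0(X_0)}2+e_t\Big)dt\ \middle|\ X_0\right].
\]
By Jensen's inequality and \eqref{eq:error},
\[
\norm{\frac{\cB_\eps-\nabla\varphi}{\eps}+\frac12\nabla f}^2_{L^2(\mu)}
\le\frac1{2\tau}\int_0^\tau\E\norm{s_t(X_t)-s_0(X_0)}^2dt+C\Big(\frac{\kappa_\eps}\tau+\tau^2\Big).
\]
Let $\eps\downarrow0$ with $\tau$ fixed. Using $\kappa_\eps\to0$, the limit \eqref{eq:w2} for $F(x,y)=\norm{s_t(y)-s_0(x)}^2$, and bounded convergence in $t$, we obtain
\[
\limsup_{\eps\downarrow0}\norm{\frac{\cB_\eps-\nabla\varphi}{\eps}+\frac12\nabla f}^2_{L^2(\mu)}
\le\frac1{2\tau}\int_0^\tau\norm{s_t\circ T_t-s_0}^2_{L^2(\mu)}dt+C\tau^2.
\]
As $t\downarrow0$, the functions $s_t\circ T_t$ converge to $s_0$ pointwise and are dominated by $C(1+\norm{x})\in L^2(\mu)$. So the right side tends to zero as $\tau\downarrow0$, while the left side does not depend on $\tau$. This is the first limit in \eqref{eq:main}. The second follows from it by \eqref{eq:potential}.
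\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}\label{subsec:entropy}

\begin{proof}
The drift of $\tQ$ is $\eps\nabla\Theta_t$, where $\Theta_t:=\frac1\eps\psi_t+\frac12\log\rho_t$ is the usual WKB exponent. Sorting by powers of $\eps$ and using \eqref{eq:pde},
\begin{align*}
&\partial_t\Theta_t+\frac\eps2\Delta\Theta_t+\frac\eps2\norm{\nabla\Theta_t}^2\\
&\qquad=\frac1\eps\Big(\partial_t\psi_t+\frac12\norm{v_t}^2\Big)
+\frac12\Big(\partial_t\log\rho_t+\nabla\cdot v_t+\langle v_t,s_t\rangle\Big)+\eps V_t=\eps V_t.
\end{align*}
Hence Fact \ref{fact:sde} and It\^o's formula for $\Theta_t(X_t)$ under $R^\eps$ give
\begin{equation}\label{eq:density}
\begin{aligned}
L:=\log\frac{d\tQ}{dR^\eps}
&=\int_0^1\langle\nabla\Theta_t(X_t),dX_t\rangle-\frac\eps2\int_0^1\norm{\nabla\Theta_t(X_t)}^2dt\\
&=\Theta_1(X_1)-\Theta_0(X_0)-\eps\int_0^1V_t(X_t)dt.
\end{aligned}
\end{equation}
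Both $\Theta_t$ and $V_t$ grow at most quadratically, so the three terms in the last line are integrable under $P^\eps$ and under $\tQ$. In particular $H(P^\eps|R^\eps)\le H(\tQ|R^\eps)=\E_{\tQ}L<\infty$. From the definition of relative entropy and from Fact \ref{fact:csiszar}, respectively,
\[
H(P^\eps|\tQ)=H(P^\eps|R^\eps)-\E_{P^\eps}L,\qquad
H(\tQ|P^\eps)\le\E_{\tQ}L-H(P^\eps|R^\eps).
\]
The right sides add up to $\E_{\tQ}L-\E_{P^\eps}L$. Both laws are admissible, so the endpoint terms of \eqref{eq:density} cancel in this difference. Since $X_t\sim\rho_t$ under $\tQ$, what remains is $\eps\kappa_\eps$.
\end{proof}

\begin{remark}
The cost expansion that is an input in \cite{MP26} is a by-product here. The proof above shows that $\E_{\tQ}L-\eps\kappa_\eps\le H(P^\eps|R^\eps)\le\E_{\tQ}L$. Write $\Ent(\rho)=\int\log\rho\,d\rho$ and $I(\rho_t)=\int\norm{s_t}^2d\rho_t$. Integration by parts gives $\int V_t\,d\rho_t=-\frac18I(\rho_t)$, and the definition of $\psi_t$ gives $\int\psi_1d\nu-\int\psi_0d\mu=\frac12\Was^2(\mu,\nu)$. As $\kappa_\eps\to0$, we recover the formula of \cite[Theorem 1.6]{CT21} under Assumption \ref{ass}:
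\[
H(P^\eps|R^\eps)+\Ent(\mu)=\frac{\Was^2(\mu,\nu)}{2\eps}+\frac{\Ent(\mu)+\Ent(\nu)}2+\frac\eps8\int_0^1I(\rho_t)dt+o(\eps).
\]
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:mccann}]
Let $S_t:=T_t^{-1}$. By the implicit function theorem, $S_t(x)$ is $C^3$ in $(t,x)$. From $\nabla S_t=(\nabla T_t)^{-1}\circ S_t$ and (A2) we get $\norm{\nabla S_t}+\norm{\nabla^2S_t}\le C$. Then $\norm{S_t(x)}\le C\norm{x-T_t(0)}\le C(1+\norm{x})$. Since $v_0$ is $C^3$ with bounded first and second derivatives, the regularity and the bounds for $v_t$ and $\psi_t$ follow from their definitions.

By change of variables, $-\log\rho_t=g_t\circ S_t$ with $g_t:=f+\log\det\nabla T_t$. By (A1) and (A2), $g_t(x)$ is $C^2$ in $(t,x)$ and $\norm{\nabla^2g_t}\le C$. Therefore $\norm{\nabla g_t}\le C(1+\norm{x})$ and $|g_t|\le C(1+\norm{x}^2)$. The chain rule now gives the bounds for $\log\rho_t$, $s_t$ and $\nabla s_t$.

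Next, differentiate the identity $\psi_t(T_t(x))=\varphi(x)-\frac12\norm{x}^2+\frac t2\norm{v_0(x)}^2$. The matrix $\nabla T_t=\Id+t\nabla v_0$ is symmetric, so the derivative in $x$ is $(\nabla T_t)(\nabla\psi_t\circ T_t)=(\nabla T_t)v_0$. Hence $\nabla\psi_t=v_t$. The derivative in $t$ is then $\partial_t\psi_t+\norm{v_t}^2=\frac12\norm{v_t}^2$, which is the first equation in \eqref{eq:pde}. The second is the $t$-derivative of $v_t(T_t(x))=v_0(x)$. Finally, for $\xi\in C_c^\infty(\R^d)$,
\[
\frac{d}{dt}\int\xi\,d\rho_t=\int\langle\nabla\xi\circ T_t,v_0\rangle\,d\mu=\int\langle\nabla\xi,v_t\rangle\,d\rho_t.
\]
So $\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0$, and dividing by $\rho_t$ gives the third equation.
\end{proof}

\end{document}
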